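\documentclass[a4paper,11pt]{article}

\usepackage[top=3.0cm, bottom=3.0cm, inner=2.5cm, outer=2.5cm, includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathbin{\square}}
\newcommand{\PZ}{P_{\mathbb Z}}

\title{Sharp Bakry--\'Emery curvature thresholds for edge-connectivity and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a connected graph with minimum degree $\delta$ and Bakry--\'Emery curvature at least $K$, where $K\le 0$, has edge-connectivity at least $\delta-1+\lfloor K\rfloor$. This is sharp for every integer $K\le0$. For $\delta\ge34$, we determine the exact curvature threshold above which every finite connected graph is $\delta$-edge-connected. For $d\ge100$, we show that a connected $d$-regular graph of even or infinite order has a perfect matching as soon as its curvature exceeds $-\lfloor (d-1)/2\rfloor$, which is best possible when $d\equiv3\pmod 4$. The earlier results on these questions assume non-negative curvature. Under that assumption, we also obtain the sharp lower bound $(\delta+1)/3$ for the vertex-connectivity.
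\end{abstract}

\section{Introduction}
A lower bound on the Ricci curvature restricts the global shape of a manifold, and discrete curvature notions play the same role for graphs. The Bakry--\'Emery curvature \cite{BE,LY10} of a graph is determined by its balls of radius two. We ask how negative this curvature may be while still forcing good connectivity and matching properties. We write $K_{BE}(G)$ for the curvature of $G$ with respect to the non-normalized Laplacian (see Section \ref{sec:pre}).

A {\it perfect matching} is a set of edges covering every vertex exactly once. Brouwer and Haemers \cite{BH} found an eigenvalue condition for a regular graph to have one, and Cioab\u a, Gregory and Haemers \cite{CGH} determined the optimal condition of that kind. On the geometric side, Chen, Koolen and Liu \cite{CKL} proved that a connected regular graph $G$ of even or infinite order has a perfect matching if $K_{BE}(G)\ge0$. Our first result shows that the true threshold is negative and linear in the degree.

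\begin{theorem}\label{PM}
Let $G$ be a connected $d$-regular graph of even or infinite order. Then $G$ has a perfect matching under either of the following conditions:
\begin{enumerate}[(i)]
\item $K_{BE}(G)\ge 7-d/2$;
\item $d\ge100$ and $K_{BE}(G)>-\lfloor (d-1)/2\rfloor$.
\end{enumerate}
\end{theorem}

For every $d\equiv3\pmod4$, there is a connected $d$-regular graph of even order with curvature at least $-(d-1)/2$ and no perfect matching (Remark \ref{examples}). So the curvature bound in (ii) is optimal for these degrees. For comparison, every $d$-regular graph has curvature at least $2-d$.

The {\it edge-connectivity} $\kappa'(G)$ is the least number of edges whose deletion disconnects $G$. It is at most the minimum degree. The matching theorem of \cite{CKL} comes from the first statement below. The second statement, due to Chen, Liu and Yang \cite{CLYang}, settles a conjecture from \cite{CKL} on finite graphs. Here $\PZ$ is the two-way infinite path, $\PZ^2$ is its square, $\cp$ is the Cartesian product, and $\PZ[K_s]$ is the lexicographic product.

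\begin{theorem}[\cite{CKL,CLYang}]\label{known}
Let $G$ be a connected graph with minimum degree $\delta$ and $K_{BE}(G)\ge0$. Then $\kappa'(G)\ge\delta-1$. Moreover, $\kappa'(G)=\delta$ unless $G$ is $K_{\delta-1}\cp\PZ$, $\PZ^2$ or $\PZ[K_2]$.
\end{theorem}

We extend the first statement to every negative curvature bound and every degree.

\begin{theorem}\label{EC}
Let $K\le0$, and let $G$ be a connected graph with minimum degree $\delta$ and $K_{BE}(G)\ge K$. Then $\kappa'(G)>\delta+K-2$. Equivalently,
$$\kappa'(G)\ge\delta-1+\lfloor K\rfloor.$$
\end{theorem}

For all integers $K\le0$ and $\delta\ge2-K$, equality holds for the product of a complete graph and a regular tree. When $K$ is odd, equality also holds for some finite graphs (Remark \ref{examples}), in contrast with the case $K=0$.

We next find the weakest curvature hypothesis for the second statement. For $\delta\ge34$, let $\varepsilon_\delta$ be the unique positive solution of
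\begin{equation}\label{eps}
\varepsilon\left(3\delta-2+2\varepsilon-\frac{8(\delta-2)}{\delta+7+2\varepsilon}\right)=4.
\end{equation}
It satisfies $\frac{4}{3\delta}<\varepsilon_\delta<\frac4{3\delta-10}$. Let $D_\delta$ consist of two copies of $K_{\delta+1}$ joined by $\delta-1$ disjoint edges. This finite graph has minimum degree $\delta$ and edge-connectivity $\delta-1$.

\begin{theorem}\label{TH}
Let $G$ be a connected graph with minimum degree $\delta\ge34$. If $K_{BE}(G)>-\varepsilon_\delta$, then $\kappa'(G)=\delta$ or $G\cong K_{\delta-1}\cp\PZ$. The constant is optimal, since $K_{BE}(D_\delta)=-\varepsilon_\delta$.
\end{theorem}

The proof rests on a description of edge cuts of up to almost twice the minimum degree, which goes beyond Theorem \ref{known} already for $K=0$.

\begin{theorem}\label{CUT}
Let $K\le0$, and let $G$ be a connected graph with minimum degree $\delta$ and $K_{BE}(G)\ge K$. Suppose that the vertex set is partitioned into two non-empty parts with fewer than $2\delta+4K-18$ edges between them. Then one part is a single vertex, or these edges are pairwise disjoint.
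\end{theorem}

The coefficient of $\delta$ cannot be increased, as two vertices of $K_{\delta+1}$ send $2\delta-2$ edges to the others.

Let us mention some related work. Connectivity under Lin--Lu--Yau curvature bounds is studied in \cite{CLYou,LX,ZZ}. For Bakry--\'Emery curvature at least $K$, Horn, Purcilly and Stevens \cite{HPS} bound the vertex-connectivity from below by $(2K+\delta+5)/8$. Our last result gives the optimal dependence on $\delta$.

\begin{theorem}\label{VC}
Let $K\ge0$, and let $G$ be a connected graph with minimum degree $\delta$ and $K_{BE}(G)\ge K$. If $S$ is a vertex set such that $G-S$ is disconnected, then
$$|S|\ge\frac{\delta+1}{3}+\frac{4K}{9}.$$
\end{theorem}

Equality holds with $K=0$ for $\PZ[K_s]$, for every $s\ge1$.

We do not determine the exact matching threshold when $d<100$ or $d\not\equiv3\pmod4$. The constants $7$, $18$, $34$ and $100$ are not optimized, although $\PZ[K_2]$ shows that Theorem \ref{TH} needs some restriction on $\delta$. Our proofs do not use Theorem \ref{known}.

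All graphs $G=(V,E)$ below are simple, locally finite and have at least two vertices. The set of vertices at distance $i$ from $x$ is $N_i(x)$, or $N_i$ when $x$ is understood. We put $d(x)=|N_1(x)|$ and $d_X(x)=|N_1(x)\cap X|$, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. A {\it cut} is a partition $(L,R)$ of $V$ into non-empty sets whose {\it size} $e(L,R)$ is finite. The edges between $L$ and $R$ are its {\it cut edges}, and $c(z)$ is the number of cut edges at $z$. A cut is {\it trivial} if one side is a single vertex, and is a {\it matching cut} if $c(z)\le1$ for all $z$.

\section{Preliminaries}\label{sec:pre}
For functions $f,g:V\to\mathbb R$, put
$$\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad \Gamma(f,g)(x)=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),$$
and let $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$.

\begin{definition}[Bakry--\'Emery curvature \cite{BE,LY10}]
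A graph $G$ satisfies $CD(\infty,K)$ if $\Gamma_2(f)(x)\ge K\Gamma(f)(x)$ for all functions $f$ and all vertices $x$. The supremum of such $K$ is denoted by $K_{BE}(G)$.
\end{definition}

Thus $CD(\infty,K)$ is equivalent to $K_{BE}(G)\ge K$. Expanding the definition gives the standard identity
\begin{equation}\label{bochner}
\begin{split}
4\Gamma_2(f)(x)={}&\sum_{y\sim x}\sum_{z\sim y}\big(f(z)-2f(y)+f(x)\big)^2\\
&-\sum_{y\sim x}(d(x)+d(y))\big(f(y)-f(x)\big)^2+2(\Delta f(x))^2.
\end{split}
\end{equation}
Sorting the vertices $z$ by their distance from $x$ yields the following form of \cite[Proposition 1]{HPS}.

\begin{proposition}[\cite{HPS}]\label{form}
A graph satisfies $CD(\infty,K)$ if and only if $Q_x(f)\ge0$ for every vertex $x$ and every function $f$ with $f(x)=0$, where
\begin{align*}
Q_x(f):={}&(3-d(x)-2K)\sum_{y\in N_1}f(y)^2+2\Big(\sum_{y\in N_1}f(y)\Big)^2+4\sum_{\substack{yy'\in E\\ y,y'\in N_1}}(f(y)-f(y'))^2\\
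&+\sum_{\substack{yz\in E\\ y\in N_1,\ z\in N_2}}(f(z)-f(y))(f(z)-3f(y)).
\end{align*}
\end{proposition}

Whenever we evaluate $Q_x(f)$, it is understood that $f(x)=0$. We also need Tutte's theorem. An {\it odd component} is a component of finite odd order.

\begin{theorem}[\cite{T47,T50}]\label{tutte}
A locally finite graph $G$ has a perfect matching if and only if $G-S$ has at most $|S|$ odd components for every finite vertex set $S$.
\end{theorem}

\begin{remark}\label{examples}
The examples in the introduction rely on three facts. Cayley graphs of abelian groups satisfy $CD(\infty,0)$, see \cite{KKRT}. If two graphs satisfy $CD(\infty,K)$, then so does their Cartesian product, see \cite{CLP}. Every $r$-regular graph satisfies $CD(\infty,2-r)$, as one sees by keeping only the terms $z=x$ of the double sum in \eqref{bochner}.

Let $H$ be a connected $r$-regular graph with a bridge, where $r\ge2$; for instance, let $H$ be the $r$-regular tree. Then $K_s\cp H$ has degree $\delta=s+r-1$, curvature at least $K=2-r$, and a cut of size $s=\delta-1+K$. Hence Theorem \ref{EC} is sharp.

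For odd $r\ge3$, there is a finite choice of $H$. Delete from $K_{r+2}$ the edges of a path on three vertices and of a perfect matching on the other vertices. The resulting graph has one vertex of degree $r-1$, and all others have degree $r$. Take $r$ copies and join their vertices of degree $r-1$ to a new vertex $o$. If $s=r-2$, then $K_s\cp H$ has even order, degree $d=2s+1$ and curvature at least $-(d-1)/2$. Deleting the $s$ vertices over $o$ leaves $s+2$ odd components, so there is no perfect matching.

Finally, $\PZ[K_s]$ is a $(3s-1)$-regular Cayley graph of $\mathbb Z\times\mathbb Z_s$, and deleting one copy of $K_s$ over a vertex of $\PZ$ disconnects it.
\end{remark}

\section{Cut inequalities from Bakry--\'Emery curvature}\label{sec:cut}
In this section, $G$ has minimum degree $\delta$ and satisfies $CD(\infty,K)$ for some real $K$, and $(L,R)$ is a cut of size $\ell$. For a vertex $x\in L$ with $c(x)\ge1$, set
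\begin{gather*}
X=N_1\cap L,\quad Y=N_1\cap R,\quad B=N_2\cap R,\quad a=|X|,\quad t=|Y|,\quad d=a+t,\\
M=d+\delta+2K-3,\quad r=\sum_{y\in Y}(c(y)-1),\quad r_0=e(X,Y),\quad \Psi=\sum_{z\in B}\frac{4d_X(z)d_Y(z)}{d_X(z)+d_Y(z)}.
\end{gather*}
For $x\in R$, exchange the two sides. Counting cut edges and using $d_Y(z)\le t$, we have
\begin{equation}\label{count}
r_0\le r,\qquad e(X,B)\le\ell-t-r,\qquad \Psi\le\frac{4t}{t+1}(\ell-t-r).
\end{equation}

The first lemma is a form of \cite[Lemma 3.1]{CKL}, which builds on \cite{HPS}. The degree estimates in its proof also appear in \cite{CLYang}.

\begin{lemma}\label{two}
With the above notation,
\begin{align}
t(M-3t)&\le5r+\Psi,\label{I}\\
at(Md-2at)&\le(4r+\Psi)d^2+r_0(a^2+t^2).\label{II}
\end{align}
\end{lemma}

\begin{proof}
Let $f=u$ on $X$ and $f=v$ on $Y$. For $z\in N_2$ with $p=d_X(z)$ and $q=d_Y(z)$, let $f(z)=2(pu+qv)/(p+q)$. The edges from $N_1$ to $z$ contribute
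$$\frac{4pq}{p+q}(u-v)^2-pu^2-qv^2$$
to $Q_x(f)$. For $z\in L$ we use $4pq/(p+q)\le4q$, and these numbers $q$ add up to $r-r_0$. Moreover, $e(X,N_2)\ge a(\delta-a)-r_0$ and $e(Y,N_2)\ge t(\delta-t)-r_0$. Hence $Q_x(f)\ge0$ gives
$$M(au^2+tv^2)\le a^2u^2+t^2v^2+2(au+tv)^2+(4r+\Psi)(u-v)^2+r_0(u^2+v^2).$$
Now take $(u,v)=(0,1)$ and $(u,v)=(-t,a)$.
\end{proof}

\begin{corollary}\label{max}
Suppose that $t=c(x)$ is the maximum of $c$, and put $\omega=at/d$, so that $\omega\le d/4$. Then
\begin{align}
\ell&\ge t(d+2K+1-5t),\label{A}\\
4\ell&\ge(t+1)M-4t^2-3t+5,\label{B}\\
5(\ell-t)&\ge\omega(M-2\omega).\label{C}
\end{align}
\end{corollary}

\begin{proof}
By maximality, $r\le t(t-1)$. For the indicator function $f$ of $R$, we have
$$0\le Q_x(f)=t(3-d-2K+2t)+4r_0+3(r-r_0)+e(X,B).$$
The last three terms add up to at most $\ell-t+3t(t-1)$, which proves \eqref{A}. By \eqref{count} and \eqref{I},
$$t(M-3t)\le\frac{4t}{t+1}(\ell-t)+\frac{t+5}{t+1}\,t(t-1),$$
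which is \eqref{B}. Finally, the right side of \eqref{II} is at most $5(\ell-t)d^2$, which gives \eqref{C}.
\end{proof}

Call a cut edge $xx'$ {\it isolated} if $c(x)=c(x')=1$. For such an edge, let $n(x)=n(x')$ be the number of other cut edges $ww'$ with $w$ on the side of $x$, $w\sim x$ and $w'\sim x'$. For $K=0$ and minimum matching cuts, the next estimate is contained in \cite{CLYang}.

\begin{lemma}\label{iso}
If $xx'$ is an isolated cut edge, then $2n(x)\ge d(x)+d(x')+2K-6$. The inequality is strict if $d(x)\ge n(x)+2$.
\end{lemma}

\begin{proof}
Say $x\in L$, and write $n=n(x)$. Let $f(x')=1$. For a neighbor $z\in R$ of $x'$, let $f(z)=1$ if $z$ has a neighbor in $X$, and $f(z)=2$ otherwise. Let $f=0$ elsewhere. The value $2$ is taken at least $d(x')-1-n$ times, so
$$0\le Q_x(f)\le(3-d(x)-2K)+2+n-(d(x')-1-n).$$
This is the stated inequality. If $d(x)\ge n+2$, then $f$ vanishes on all neighbors of some $w\in X$. Changing $f(w)$ to $-\theta$ changes $Q_x(f)$ by $-4\theta+O(\theta^2)$. Hence the original value of $Q_x(f)$ is positive.
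\end{proof}

\section{Edge-connectivity and Bakry--\'Emery curvature bounds}

\begin{proof}[Proof of Theorem \ref{EC}]
Suppose that some cut $(L,R)$ has size $\ell\le\delta+K-2$. An isolated cut edge $xx'$ would have $n(x)\le\ell-1\le d(x)-3$, and Lemma \ref{iso} would give $\ell-1>\delta+K-3$. So no cut edge is isolated, and the maximum $t$ of $c$ is at least $2$.

Let $x$ be any vertex with $c(x)=t$, say $x\in L$. We use the notation of Section \ref{sec:cut} and put $s=\ell-t$. Then $a\ge s+2$ and $M\ge2\ell+1$, so \eqref{II} yields
\begin{equation}\label{key}
at\big((2s+1)d+2t^2\big)\le(4r+\Psi)d^2+r_0(a^2+t^2).
\end{equation}

\noindent\textbf{Case 1.} Suppose that $t\ge3$.

By \eqref{count}, the right side of \eqref{key} is at most $s(5a^2+8at+5t^2)$. Therefore
$$sa\big((2t-5)a+2t(t-4)\big)+ta^2+t^2(a+2at-5s)\le0.$$
The last term is positive. For $t\ge4$, the first term is non-negative. For $t=3$, it equals $as(a-6)\ge as(s-4)\ge-4a$, while $ta^2>4a$. In both situations we have a contradiction.

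\noindent\textbf{Case 2.} Suppose that $t=2$.

Now $d=a+2$, $r\le2$ and $\Psi\le\frac83(s-r)$. Hence \eqref{key} gives
\begin{equation}\label{key2}
\frac43d(a-4)(s-r)+2a^2+20a\le8dr+r_0(a^2+4).
\end{equation}
The first term is negative only if $(a,s,r)=(3,1,0)$, and then \eqref{key2} reads $78-\frac{20}3\le0$. So this term is non-negative. If $r\le1$, we obtain $a^2+12a\le20$, which is false as $a\ge2$. Thus $r=2$ for every choice of $x$. Since no cut edge is isolated, the cut edges form disjoint even cycles.

If $\ell\ge6$, then $s-r\ge2$ and $a\ge6$. The first term of \eqref{key2} then exceeds $40$, while the right side is at most $2a^2+16a+40$. Hence $\ell=4$ and $a\ge4$, and the cut edges join two vertices $x,w\in L$ to both vertices of $Y$. If $w\not\sim x$, then $r_0=0$, and \eqref{key2} gives $2a^2+4a\le32$, which is false. So $w\sim x$.

Put $k=d-3\ge3$ and $v=3k+1$, and define
$$f(z)=\begin{cases}
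-6,&\text{if } z\in L\setminus\{x,w\};\\
-2,&\text{if } z=w;\\
v,&\text{if } z\in Y;\\
2v,&\text{if } z\in R\setminus Y.
\end{cases}$$
The values on $N_1$ add up to zero, and the edges from $X$ to $N_2$ contribute nothing to $Q_x(f)$. Each vertex of $Y$ has at least $\delta-3$ neighbors in $B$. Since $K\ge6-\delta$, we have $3-d-2K\le\delta-9\le k-6$. Consequently,
\begin{align*}
Q_x(f)&\le(\delta-9)(2v^2+36k+4)+8(v+2)^2+64k-2(\delta-3)v^2\\
&\le-12v^2+(k-6)(36k+4)+8(v+2)^2+64k=36-76k<0.
\end{align*}
This contradicts Proposition \ref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CUT}]
Suppose that $(L,R)$ is a non-trivial cut of size $\ell<2\delta+4K-18$, and that $c$ attains a maximum $t\ge2$ at $x\in L$. As $\ell\ge1$, we have $\delta+2K>9$. Together with $K\le0$, this gives
$$d\le M\le2d\qquad\text{and}\qquad 1\le\ell<M-15.$$
If $t=2$, then \eqref{A} gives $\ell\ge2\delta+4K-18$. If $t=3$, then \eqref{B} gives $\ell\ge M-10$. If $t=4$, then \eqref{B} gives $4\ell\ge5M-71>4M-60$. All three are impossible, so $t\ge5$.

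Moving $x$ to $R$ produces a cut of size $\ell-d+2a$. By Theorem \ref{EC}, we get $\ell>2\delta+K-2-2a$, and so $a\ge5$. It follows that $5(1-5/d)\le\omega\le M/4$. The right side of \eqref{C} is increasing in $\omega$ on this range. Therefore
$$\ell\ge5+\left(1-\frac5d\right)(M-10)\ge M-5-\frac{5M}d\ge M-15,$$
a contradiction.
\end{proof}

In the next proof, the ideas of choosing the side of the cut with the smaller degree sum and of sliding the cut along the graph are also used in \cite{CLYang}.

\begin{proof}[Proof of Theorem \ref{TH}]
Put $m=\delta-1$. For $\lambda>0$, consider the quadratic forms
$$F_n(s,u,v)=\lambda v^2+8uv+(6n+8+2\lambda)u^2-8nsu+n(n+9+\lambda)s^2.$$
For fixed $u$ and $n\ge1$, the minimum is attained at $s=4u/(n+9+\lambda)$ and $v=-4u/\lambda$, and equals
\begin{equation}\label{Fmin}
\left(6n+8+2\lambda-\frac{16n}{n+9+\lambda}-\frac{16}\lambda\right)u^2.
\end{equation}
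The coefficient in \eqref{Fmin} is strictly increasing in $\lambda$. For $n=m-1$, it vanishes at $\lambda=2\varepsilon_\delta$ by \eqref{eps}.

Choose $K\in(-\varepsilon_\delta,0)$ with $K\le K_{BE}(G)$, and let $\lambda=-2K$. Then $\lambda<8/(3\delta-10)<1/10$, and $\delta\ge34$ gives $3m/2<2\delta+4K-18$. By Theorem \ref{CUT}, every non-trivial cut of size at most $3m/2$ is a matching cut.

Assume that $\kappa'(G)<\delta$, and let $(L,R)$ be any cut of size at most $m$. It is non-trivial, and hence a matching cut. Let $\partial L$ and $\partial R$ be the sets of ends of cut edges in $L$ and $R$, and put $L^\circ=L\setminus\partial L$ and $R^\circ=R\setminus\partial R$. For an end $x$ of a cut edge, let $x'$ be the other end, and set $\alpha(x)=d(x)-1-n(x)$. Since $n(x)\le m-1$, we have $\alpha(x)\ge1$. Lemma \ref{iso} gives $\alpha(x)+\alpha(x')\le4+\lambda$, so this sum is at most $4$.

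\begin{claim}\label{clique}
We have $\alpha(x)+\alpha(x')\le3$ for every cut edge $xx'$. Moreover, $\partial L$ and $\partial R$ are cliques of order $m$.
\end{claim}

\begin{proof}
The first assertion implies the second, since $\alpha(x)=1$ forces $n(x)=m-1$. Suppose that the first assertion fails. Then we can choose $x$ such that $\alpha(x)+\alpha(x')=4$ and $\alpha:=\alpha(x)\in\{2,3\}$ is the largest value of $\alpha(\cdot)$. Say $x\in L$, and write $n=n(x)$. Let $X_1\subset\partial L$ consist of the ends in $L$ of the $n$ edges counted by $n(x)$.

If $\alpha=3$, then $\alpha(x')=1$, so $n=m-1$ and $\partial L=X_1\cup\{x\}$. If $\alpha=2$, then $n\ge m-2$, so $\partial L$ contains at most one further vertex $w$. If $w$ exists, then $n=m-2$, and $w\not\sim x$ or $w'\not\sim x'$. As $\alpha(x)=\alpha(x')$ in this case, we may assume that $w\not\sim x$. In all cases, $N_1(x)$ consists of $x'$, $X_1$ and $\alpha$ vertices of $L^\circ$.

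For $0\le s\le u$ and $v\in\mathbb R$, define
$$f(z)=\begin{cases}
u,&\text{if } z\in L^\circ;\\
s,&\text{if } z\in\partial L\setminus\{x\};\\
v,&\text{if } z=x';\\
s+v,&\text{if } z=y'\text{ for some }y\in X_1;\\
2v,&\text{for all other } z\in R.
\end{cases}$$
There are at most $\alpha n$ edges from $X_1$ to $L^\circ$. Each contributes either $4(u-s)^2$ or $(u-s)(u-3s)\le4(u-s)^2$ to $Q_x(f)$. If $w$ exists, the edges from $N_1$ to $w$ contribute at most $\rho:=2(u-s)(3u-s)$; otherwise put $\rho=0$. Hence
\begin{equation}\label{test}
\begin{split}
Q_x(f)\le{}&(2-n-\alpha+\lambda)(ns^2+\alpha u^2+v^2)+2(ns+\alpha u+v)^2\\
&+n(s^2-4sv+v^2)-(4-\alpha)v^2+4\alpha n(u-s)^2+\rho.
\end{split}
\end{equation}

If $\alpha=3$, take $(s,u,v)=(0,1,-6/\lambda)$. Then
$$Q_x(f)\le3(3\delta-1+\lambda)-\frac{36}\lambda<9\delta-\frac92(3\delta-10)<0.$$
If $\alpha=2$, the right side of \eqref{test} equals $F_n(s,u,v)+\rho$. Since
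$$F_{n+1}-F_n=6u^2-8su+(2n+10+\lambda)s^2\ge2(u-s)(3u-s)\ge0,$$
we obtain $Q_x(f)\le F_{m-1}(s,u,v)$ for both possible values of $n$. The minimizer of $F_{m-1}$ with $u=1$ has $0<s<1$, and the minimum \eqref{Fmin} is negative because $\lambda<2\varepsilon_\delta$. Both cases contradict Proposition \ref{form}.
\end{proof}

By Claim \ref{clique}, $\alpha(x)$ is the number of neighbors of $x$ in $L^\circ\cup R^\circ$, and we may assume that $\sum_{y\in\partial R}\alpha(y)\le3m/2$. This sum is the size of the cut $(L\cup\partial R,R^\circ)$. That cut is non-trivial, since a single vertex forming $R^\circ$ would have degree at most $m$. So it is a matching cut. Thus $\alpha=1$ on $\partial R$, and the new cut has size $m$. By Claim \ref{clique}, its ends in $R^\circ$ form a clique $W$ of order $m$. Each vertex of $W$ has a neighbor in $R^\circ\setminus W$.

Let $f$ take the values $-4,-2,0,1,2$ on $L^\circ,\partial L,\partial R,W,R^\circ\setminus W$, respectively. For $y\in\partial R$, we have $d(y)=m+1$ and
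$$0\le Q_y(f)\le5(2-m+\lambda)+2+5(m-1)-4\alpha(y')-1=6+5\lambda-4\alpha(y').$$
Hence $\alpha=1$ on $\partial L$ as well, and the preceding paragraph also applies with $L$ and $R$ exchanged.

So every cut of size at most $m$ can be moved past one clique in either direction, and the result is again a cut of size $m$. Repeating this gives disjoint cliques $V_i$ of order $m$, for $i\in\mathbb Z$, such that consecutive cliques are joined by a perfect matching and no other edge leaves any $V_i$. As $G$ is connected, $G\cong K_m\cp\PZ$.

It remains to show that $D_\delta$ satisfies $CD(\infty,-\varepsilon_\delta)$, since the first part then gives $K_{BE}(D_\delta)=-\varepsilon_\delta$. Let $K=-\varepsilon_\delta$ and $\lambda=2\varepsilon_\delta$. If $x$ is not on one of the $m$ joining edges, then $N_1$ is a clique of order $\delta$, and each of its vertices has at most one neighbor in $N_2$. Since $(f(z)-f(y))(f(z)-3f(y))\ge-f(y)^2$, the Cauchy--Schwarz inequality gives
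$$Q_x(f)\ge(3\delta+2)\sum_{y\in N_1}f(y)^2-2\Big(\sum_{y\in N_1}f(y)\Big)^2\ge0.$$
Otherwise, $N_1$ consists of $x'$, the set $X_1$ of $m-1$ ends of other joining edges, and two more vertices. Write $f(x')=v$, $f=s+\xi$ on $X_1$, and $f=u+\eta$ on the last two vertices, where $\xi$ and $\eta$ have sum zero. The minimizing values on $N_2$ are $f(y')=f(y)+v$ for $y\in X_1$, and $2v$ elsewhere. The computation leading to \eqref{test} now gives
$$Q_x(f)\ge F_{m-1}(s,u,v)+(3\delta+3+\lambda)\|\xi\|^2+(3\delta+2+\lambda)\|\eta\|^2,$$
which is non-negative by \eqref{Fmin}.
\end{proof}

\section{Perfect matchings of regular graphs}

Under the hypotheses of Theorem \ref{PM}, the edge-connectivity can be close to $d/2$. We therefore verify Tutte's condition directly. The point is that an odd component with few outgoing edges forces many edges inside the deleted set.

\begin{proof}[Proof of Theorem \ref{PM}]
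Let $K=K_{BE}(G)$ and $M=2d+2K-3$, and let $S$ be a finite vertex set. We show that $G-S$ has at most $|S|$ odd components. This is clear for $S=\emptyset$, so assume that $S\ne\emptyset$. We distribute weight along the edges so that each vertex of $S$ sends at most $1$ and each odd component receives at least $1$.

For $y\in S$, put $\tau(y)=d-d_S(y)$. For an odd component $C$, put $m(C)=e(C,S)$. Summing the degrees in $C$ shows that $m(C)\equiv d\pmod2$. Call $C$ {\it light} if $m(C)<d$, and hence $m(C)\le d-2$. Its {\it type} is the maximum of $c$ for the cut $(C,V\setminus C)$.

\begin{claim}\label{light}
Let $C$ be a light component of type $T$. Let $x\in C$ have a neighbor in $S$, and let $\bar\tau(x)$ be the mean of $\tau$ on $N_1(x)\cap S$. Then
\begin{gather}
4m(C)\ge(T+1)M-4T^2-3T+5,\label{L1}\\
T\left(M-\frac{2T(d-T)}d\right)<5d,\label{L2}\\
\bar\tau(x)\le d-\frac{T+1}{4T}(M+5-8T).\label{L3}
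\end{gather}
\end{claim}

\begin{proof}
Inequality \eqref{L1} is \eqref{B}, and \eqref{L2} follows from \eqref{C} because $0\le m(C)-T<d-T$. For \eqref{L3}, we apply \eqref{I} at $x$ with $L=C$. We have $t\le T$ and $r\le t(T-1)$. A vertex $z$ contributing to $\Psi$ has a neighbor in $C$, so it lies in $S$. As $d_X(z)\le T$, it contributes at most $\frac{4T}{T+1}d_Y(z)$. Therefore
$$t(M+5-8T)\le\Psi\le\frac{4T}{T+1}\sum_{y\in Y}d_S(y),$$
which is \eqref{L3}.
\end{proof}

\noindent\textbf{Case 1.} Condition (i) holds, so that $M\ge d+11$.

Let $C$ be light of type $T$. The function $\psi(T)=T(d+11-2T+2T^2/d)$ is increasing, and $\psi(T)<5d$ by \eqref{L2}. As $\psi(5)>5d$, we have $T\le4$. If $T=4$, then $\psi(4)<5d$ gives $d>12$, whereas \eqref{L1} gives $4(d-2)\ge5d-16$. If $T=3$, then \eqref{L1} gives $m(C)>d$. Hence $T\le2$. By \eqref{L1} and \eqref{L3}, we have $\bar\tau(x)\le d/2\le m(C)$ if $T=1$, and $\bar\tau(x)\le5d/8\le m(C)$ if $T=2$.

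Let each $y\in S$ send $1/\tau(y)$ along each edge to an odd component. Each such edge carries at least $1/d$, which suffices for the components that are not light. In a light component $C$, each vertex $x$ receives at least $c(x)/m(C)$ by the convexity of $1/\tau$. So $C$ receives at least $1$.

\noindent\textbf{Case 2.} Condition (ii) holds.

Put $\nu=\lfloor d/2\rfloor$. Then $d+K>\nu+1$ and $M>d-2$. Let $C$ be light of type $T$. By \eqref{L2}, we have $T(d/2-2)<5d$, so $T\le10$. By \eqref{L1}, we have $(T-3)(d-2)<4T^2+3T-5$. As $d\ge100$, this fails for $T=4$ and $T=10$, and by convexity for all $T$ in between. Hence $T\le3$. For $T=2$ and $T=3$, respectively, \eqref{L1} and \eqref{L3} give
\begin{equation}\label{types}
\bar\tau(x)\le\frac{5d+39}8\le\frac{3d-22}4\le m(C),\qquad\quad \bar\tau(x)\le\frac{2d}3+7\le d-11\le m(C).
\end{equation}

Call a light component of type $1$ {\it thin}, and call $y\in S$ {\it special} if it has a neighbor in a thin component. A non-special vertex $y\in S$ sends $1/\tau(y)$ along each edge to an odd component. A special vertex sends $1/m(C)$ to each adjacent thin component $C$, and $1/(\nu+3)$ along each edge to any other odd component.

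\begin{claim}\label{receive}
Every odd component $C$ receives at least $1$.
\end{claim}

\begin{proof}
This is clear if $C$ is thin. It is also clear if $C$ is not light, since every edge from $S$ to $C$ carries at least $1/d$. Let $C$ be light of type $T\in\{2,3\}$, and let $x\in C$ have $c(x)\ge1$. It suffices to show that the cut edges at $x$ carry at least $1/m(C)$ on average. If $x$ has no special neighbor, this follows from \eqref{types} and convexity. Otherwise, the average is at least
$$\frac1T\left(\frac2{d+6}+\frac{T-1}d\right).$$
For $T=2$, this is at least $4/(3d-22)$, because $d^2-96d-132\ge0$. For $T=3$, it is at least $1/(d-11)$, because $d^2-50d-132\ge0$. Now apply \eqref{types}.
\end{proof}

\begin{claim}\label{send}
Every vertex $y\in S$ sends at most $1$.
\end{claim}

\begin{proof}
We may assume that $y$ is special. Let $C_1,\dots,C_k$ be the adjacent thin components, let $x_i$ be the unique neighbor of $y$ in $C_i$, and let $n_i=n(x_i)$ for the cut $(C_i,V\setminus C_i)$. Since this is a matching cut,
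$$m(C_i)\ge n_i+1\qquad\text{and}\qquad\tau(y)\le d-n_i.$$
In particular $d\ge n_i+2$, so Lemma \ref{iso} gives $n_i>d+K-3$. Thus $n_i\ge\nu-1$. If $k=1$, then $\tau(y)\le\nu+2$, and $y$ sends at most $\frac1\nu+\frac{\nu+1}{\nu+3}\le1$.

Let $k\ge2$ and $i\ne j$. Put $f(x_i)=1$. For a neighbor $z\in C_i$ of $x_i$, put $f(z)=1$ if $z$ has a neighbor in $N_1(y)\cap S$, and $f(z)=2$ otherwise. Define $f$ in the same way in $C_j$, but with opposite signs, and let $f=0$ elsewhere. The values on $N_1(y)$ add up to zero, so
$$0\le Q_y(f)=2(3-d-2K)+(2n_i-d+1)+(2n_j-d+1).$$
Hence $n_i+n_j\ge2(d+K)-4>2\nu-2$, and at most one index $i$ has $n_i=\nu-1$. It follows that $\tau(y)\le d-\nu\le\nu+1$, and that at most one index has $m(C_i)=\nu$. If there is no such index, every edge at $y$ carries at most $1/(\nu+1)$. If there is one, then $m(C_j)\ge\nu+2$ for all other $j$ by parity, and $y$ sends at most $\frac1\nu+\frac\nu{\nu+2}\le1$.
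\end{proof}

In both cases, $G-S$ has at most $|S|$ odd components, and Theorem \ref{tutte} applies.
\end{proof}

\section{Vertex-connectivity and Bakry--\'Emery curvature}

\begin{proof}[Proof of Theorem \ref{VC}]
Put $s=|S|$ and $D=\delta+1$, and suppose that $9s<3D+4K$. Partition $V\setminus S$ into non-empty sets $L$ and $R$ with no edges between them. As $G$ is connected and $S$ is finite, there is a function $h$ with $h=1$ on $L$, $h=0$ on $R$, and $\Delta h=0$ on $S$. Put $g=1-h$ and $\gamma=2\Gamma(h)$. For $x\in S$, write $a_x=d_L(x)$ and $b_x=d_R(x)$, so that $a_x+b_x\ge D-s$. For $y\notin S$, write $P_y=N_1(y)\cap S$. All sums below have finitely many non-zero terms.

For $y\in L$, we have $\gamma(y)=\sum_{x\in P_y}g(x)^2$ and $\Delta h(y)=-\sum_{x\in P_y}g(x)$. Hence $(\Delta h(y))^2\le|P_y|\gamma(y)$, and the same inequality holds on $R$. Summing $4\Gamma_2(h)=\Delta\gamma-4\Gamma(h,\Delta h)$ over $S$ gives
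\begin{equation}\label{sum}
\begin{split}
\sum_{x\in S}4\Gamma_2(h)(x)&=\sum_{y\notin S}\big(|P_y|\gamma(y)+2(\Delta h(y))^2\big)-\sum_{x\in S}(a_x+b_x)\gamma(x)\\
&\le\sum_{y\notin S}3|P_y|\gamma(y)-\sum_{x\in S}(a_x+b_x)\gamma(x).
\end{split}
\end{equation}

For $x\in S$, obtain $f_x$ from $h$ by adding $g(x)$ on $L\setminus N_1(x)$ and subtracting $h(x)$ on $R\setminus N_1(x)$. This affects only the double sum in \eqref{bochner}. For a path $x\sim y\sim z$ with $z\in L\setminus N_1(x)$, the corresponding term changes from $(2g(y)-g(x))^2$ to $4g(y)^2$. If $y\in L$, it decreases by $g(x)^2$, and for given $x$ and $y$ there are at least $D-|P_y|-a_x$ such vertices $z$. If $y\in S$, it increases by at most $4g(y)^2$, and for given $y$ and $z$ there are at most $s-|P_z|$ such vertices $x$. So these changes, together with the terms $y\in L$ in the last line of \eqref{sum}, amount to at most
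$$\sum_{y\in L}\sum_{x\in P_y}g(x)^2\Big(3|P_y|+4(s-|P_y|)-(D-|P_y|-a_x)\Big)=\sum_{x\in S}a_xg(x)^2(4s-D+a_x).$$
The side $R$ is symmetric, with $b_x$ and $h$ in place of $a_x$ and $g$.

Write $\gamma(x)=I_x+J_x$, where $I_x=a_xg(x)^2+b_xh(x)^2$ and $J_x=\sum_{y\in N_1(x)\cap S}(h(y)-h(x))^2$. Since $4\Gamma_2(f_x)(x)\ge2K\gamma(x)$, we obtain
\begin{equation}\label{sum2}
0\le\sum_{x\in S}\Big((4s-D)I_x+a_x^2g(x)^2+b_x^2h(x)^2-(a_x+b_x+2K)(I_x+J_x)\Big).
\end{equation}
From $\Delta h(x)=0$ and the Cauchy--Schwarz inequality, $(a_xg(x)-b_xh(x))^2\le sJ_x$. Omitting the argument $x$, we deduce that
$$2(a^2g^2+b^2h^2)=(a+b)I+(ag-bh)^2-ab(g-h)^2\le(a+b)I+sJ.$$
Inserting this and $a_x+b_x\ge D-s$ into \eqref{sum2} gives
$$0\le(9s-3D-4K)\sum_{x\in S}I_x+(3s-2D-4K)\sum_{x\in S}J_x.$$
Both coefficients are negative, so $\gamma$ vanishes on $S$. Then $h$ takes equal values at the two ends of every edge, which is impossible since $G$ is connected.
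\end{proof}

\end{document}
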